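# A short proof of the moduli space criterion for O'Grady tenfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felisetti, Giovenzana and Grossi characterized the manifolds of OG10 type that are birational to a resolved moduli space of sheaves on a K3 surface. We give a simpler proof, based on one observation: in suitable bases, the Gram matrices of the Beauville–Bogomolov–Fujiki form and of the Mukai pairing differ in a single diagonal entry. The proof uses no discriminant forms, no gluing of lattices and no information about the exceptional divisor. It also gives an explicit version of the criterion on the Néron–Severi group.

## 1. The theorem

Let $X$ be an irreducible holomorphic symplectic manifold of OG10 type. Write $H=H^2(X,\mathbb Z)$, let $(\ ,\ )$ be its Beauville–Bogomolov–Fujiki form, and let $\omega$ span $H^{2,0}(X)$. Call a class $\sigma\in\mathrm{NS}(X)$ *special* if
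$$(\sigma,\sigma)=-6\qquad\text{and}\qquad(\sigma,H)=3\mathbb Z .$$
Such a class is automatically primitive. It defines a second bilinear form on the same group $H$:
$$\langle x,y\rangle_\sigma=(x,y)+\tfrac29\,(x,\sigma)(y,\sigma).$$

Let $U$ be the hyperbolic plane and $\Lambda=U^{\oplus4}\oplus E_8(-1)^{\oplus2}$. A primitive embedding $j\colon\sigma^\perp\hookrightarrow\Lambda$ gives $\Lambda$ a Hodge structure with $(2,0)$-part $\mathbb C\,j(\omega)$. Its integral $(1,1)$-classes form the lattice $\Lambda^{1,1}=\Lambda\cap j(\omega)^\perp$.

**Theorem 1.** *The following are equivalent.*

1. *There are a projective K3 surface $S$, a Mukai vector $v=2w$ with $w$ primitive of square $2$, and a $v$-generic polarization $\theta$, such that $X$ is birational to the symplectic resolution $\widetilde M_v(S,\theta)$ of the moduli space $M_v(S,\theta)$.*
2. *$X$ is a numerical moduli space. That is, $X$ is projective, and there are a special class $\sigma$ and a primitive embedding $j\colon\sigma^\perp\hookrightarrow\Lambda$ such that $\Lambda^{1,1}$ contains $U$.*
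3. *$X$ is projective, and there is a special class $\sigma$ such that $\big(\mathrm{NS}(X),\langle\ ,\ \rangle_\sigma\big)$ contains $U$.*

*Moreover, for each special $\sigma$ the embedding $j$ exists and is unique up to isometries of $\Lambda$. In (1), one can always take $w$ of positive rank.*

### Previous work

The equivalence (1)⇔(2) is the main theorem of Felisetti, Giovenzana and Grossi [FGG, §3.3], and theirs is the simplest earlier proof I know. Piroddi and Ríos Ortiz [PRO, Theorem 4.16] give a related criterion when $X$ has the transcendental lattice of a K3 surface. The analogues for $K3^{[n]}$ type are due to Addington [Add, Proposition 4] and Mongardi–Wandel [MW], and for OG6 type to Grossi [Gro].

The standard outline, which we keep, is to split off $U$, obtain $S$ from the period map, and apply a Torelli theorem. The difficulty specific to OG10 is that $H$ is not a sublattice of the Mukai lattice. The two lattices only share a sublattice of corank one. To pass between them, [FGG] use:

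- the isometry class of $\sigma^\perp$;
- Nikulin's classification of primitive embeddings [Nik, Proposition 1.15.1];
- the description of $H^2(\widetilde M_v,\mathbb Z)$ and of the exceptional divisor in [PR14], proved by deformations and Fourier–Mukai transforms;
- Nikulin's criterion for extending isometries [Nik, Corollary 1.5.2], together with a computation left to the reader.

### What is new

We remove all four ingredients. In their place we use Cramer's rule and Lemma 2 below, whose proof is a few lines of linear algebra.

The Mukai lattice turns out to be the group $H$ itself, with the form $\langle\ ,\ \rangle_\sigma$. This gives condition (3), which involves no auxiliary embedding. The inverse formula, equation (c) below, is equivalent to the description of the lattice $H^2(\widetilde M_v,\mathbb Z)$ in [PR14]. I have not seen it stated in this form, and we derive it without using [PR14].

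The general results quoted in §2 are all needed in [FGG] as well, and we do not reprove them.

## 2. Background

A *lattice* is a free abelian group of finite rank with a nondegenerate integral symmetric form. Determinants are taken with their sign.

Every Hodge structure below is given by a *period*: a complex vector $\omega$, up to scale, with $\omega\cdot\omega=0$ and $\omega\cdot\bar\omega>0$. An integral class has type $(1,1)$ exactly when it is orthogonal to the period. An isometry is a Hodge isometry exactly when it matches the periods.

The Mukai lattice of a K3 surface $S$ is $\widetilde H(S,\mathbb Z)=\mathbb Z\oplus H^2(S,\mathbb Z)\oplus\mathbb Z$, with period $(0,\omega_S,0)$ and pairing
$$\langle(r,\xi,s),(r',\xi',s')\rangle=\xi\cdot\xi'-rs'-r's .$$
It has determinant $1$. A *Mukai vector* of positive square is an integral $(1,1)$-class $(r,\xi,s)$ with rank $r>0$, or with $r=0$ and $\xi$ effective.

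**(F1)** (Rapagnetta [Rap].) The second cohomology lattice of a manifold of OG10 type is even, of signature $(3,21)$ and determinant $-3$.

**(F2)** (Perego–Rapagnetta [PR13, Theorems 1.6, 1.7 and §2.1].) Let $S$ be a projective K3 surface, $w$ a Mukai vector of square $2$, and $v=2w$. If $\theta$ is $v$-generic, then $\widetilde M_v(S,\theta)$ is projective of OG10 type, and there is an isometric embedding $w^\perp\hookrightarrow H^2(\widetilde M_v(S,\theta),\mathbb Z)$ matching the periods. If $w$ has positive rank, $v$-generic polarizations exist.

**(F3)** (Global Torelli; Onorati [Ono, Theorem 5.4 and the corollary in the introduction], building on Verbitsky and Markman.) Two manifolds of OG10 type are bimeromorphic if and only if their second cohomology lattices are Hodge isometric.

**(F4)** (See [Huy16, Chapters 7 and 14].) An indefinite even unimodular lattice is determined by its signature. An even unimodular lattice of signature $(3,19)$, equipped with any period, is Hodge isometric to $H^2(S,\mathbb Z)$ for some K3 surface $S$.

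We also use two classical projectivity criteria. A compact Kähler manifold bimeromorphic to a projective one is projective (Moishezon). A K3 surface with an integral $(1,1)$-class of positive square is projective (Kodaira).

## 3. Changing one entry of a Gram matrix

Let $P$ be a lattice and $\ell\colon P\to\mathbb Z$ a surjective homomorphism with kernel $N$. An *adapted basis* of $P$ is a basis of $N$ followed by a vector $u$ with $\ell(u)=1$. In such a basis, the cofactor of the last diagonal entry of the Gram matrix is $\det N$. This has two consequences.

First, adding $t\,\ell(x)\ell(y)$ to the form adds $t$ to that entry and changes no other. So
$$\text{adding } t\,\ell(x)\ell(y) \text{ to the form adds } t\det N \text{ to the determinant.}\tag{a}$$

Second, write $\ell(x)=a\cdot x$ with $a\in P\otimes\mathbb Q$. Then $a$ is the last vector of the dual basis, so $a\cdot a$ is the last diagonal entry of the inverse Gram matrix. By Cramer's rule,
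$$\det N=(a\cdot a)\det P.\tag{b}$$

**Lemma 2.** *Let $N$ be a lattice of determinant $2$, contained with corank one in two lattices $P$ and $P'$ of odd determinant. Then $N$ is the kernel of a surjection $\ell\colon P\to\mathbb Z$, and there is a group isomorphism $g\colon P\to P'$, equal to the identity on $N$, such that*
$$g(x)\cdot g(y)=x\cdot y+\tfrac12(\det P'-\det P)\,\ell(x)\ell(y).$$
*In particular, $g$ is an isometry if $\det P=\det P'$.*

*Proof.* Since $\det N$ is squarefree, $N$ is primitive in both lattices. So, as groups, $P=N\oplus\mathbb Zu$ and $P'=N\oplus\mathbb Zu'$. Let $\ell$ be the coefficient of $u$.

Pairing with $u$ defines an element of $N^\vee=\operatorname{Hom}(N,\mathbb Z)$, a group containing $N$ with index $2$. If this element were some $n\in N$, then $P$ would be the orthogonal sum of $N$ and $\mathbb Z(u-n)$, and $\det P$ would be even. So it lies in the nontrivial coset of $N$. The same holds for $u'$. After adding an element of $N$ to $u'$, we may therefore assume that $u\cdot n=u'\cdot n$ for all $n\in N$.

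Put $g(u)=u'$. The two Gram matrices now differ only in the last diagonal entry. By (a), the difference is $\frac12(\det P'-\det P)$. ∎

## 4. Proof of Theorem 1

### The new form, and (2)⇔(3)

Let $\sigma$ be special. Then $\ell=-\frac13(\sigma,\cdot)$ maps $H$ onto $\mathbb Z$, with kernel $N=\sigma^\perp$. We have $\ell(\sigma)=2$ and $\ell(\omega)=0$, and
$$\langle x,y\rangle_\sigma=(x,y)+2\ell(x)\ell(y),\qquad \langle\sigma,\cdot\rangle_\sigma=-3\ell+4\ell=\ell .$$
Write $H_\sigma$ for the group $H$ with this form, which is integral and even. By (F1), (b) and (a),
$$\det N=\left(-\tfrac23\right)(-3)=2,\qquad \det H_\sigma=-3+2\cdot2=1 .$$

The two forms agree on $N$, which has signature $(3,20)$. In $H_\sigma$, the class $\sigma$ is orthogonal to $N$ and has square $2$. So $H_\sigma$ has signature $(4,20)$, and $H_\sigma\cong\Lambda$ by (F4). Since $\langle\omega,\cdot\rangle_\sigma=(\omega,\cdot)$, the vector $\omega$ is also a period for $H_\sigma$, with the same group $\mathrm{NS}(X)$ of integral $(1,1)$-classes.

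The inclusion $N\subset H_\sigma\cong\Lambda$ is a primitive embedding. Conversely, by Lemma 2, every embedding $j\colon N\hookrightarrow\Lambda$ extends to an isometry $H_\sigma\to\Lambda$. This proves the existence and uniqueness of $j$. The extension sends $\omega$ to $j(\omega)$, so it maps $(\mathrm{NS}(X),\langle\ ,\ \rangle_\sigma)$ isometrically onto $\Lambda^{1,1}$. Hence (2)⇔(3).

### (1)⇒(3)

The manifold $X$ is projective by Moishezon's criterion. By (F2) and (F3), the sublattice $w^\perp\subset\widetilde H(S,\mathbb Z)$ also embeds in $H$, compatibly with the periods.

The functional $\ell=\langle w,\cdot\rangle$ is surjective, because $w$ is primitive in a unimodular lattice. So $\det w^\perp=2$ by (b). Lemma 2 now identifies the groups $\widetilde H(S,\mathbb Z)$ and $H$, together with their periods, in such a way that
$$(x,y)=\langle x,y\rangle-2\langle x,w\rangle\langle y,w\rangle .\tag{c}$$

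Put $\sigma=w$. By (c), $(\sigma,\cdot)=\ell-4\ell=-3\ell$. Hence $(\sigma,\sigma)=-6$, $(\sigma,H)=3\mathbb Z$ and $(\sigma,\omega)=0$. So $\sigma$ is special, and (c) says that $\langle\ ,\ \rangle_\sigma$ is the Mukai pairing. The $(1,1)$-classes $(1,0,0)$ and $(0,0,1)$ span the required copy of $U$.

### (3)⇒(1)

Write $\langle\ ,\ \rangle$ for $\langle\ ,\ \rangle_\sigma$. Choose $e,f\in\mathrm{NS}(X)$ with $\langle e,e\rangle=\langle f,f\rangle=0$ and $\langle e,f\rangle=-1$. If both are orthogonal to $\sigma$, replace $e$ by $e+f+\sigma$. This preserves the three equations and gives $\langle e,\sigma\rangle=2$. So, after possibly exchanging $e$ and $f$ and possibly changing both signs, we may assume that $\langle e,\sigma\rangle<0$.

The orthogonal complement $K$ of $e$ and $f$ in $H_\sigma$ is even and unimodular of signature $(3,19)$, and $\omega\in K\otimes\mathbb C$. By (F4), we may identify $K$ with $H^2(S,\mathbb Z)$ for a K3 surface $S$ with period $\omega$. Then
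$$\widetilde H(S,\mathbb Z)\longrightarrow H_\sigma,\qquad(r,\xi,s)\longmapsto rf+\xi+se\tag{d}$$
is a Hodge isometry. The preimage $w$ of $\sigma$ is a $(1,1)$-class of square $2$, hence primitive. Its rank is $-\langle e,\sigma\rangle>0$.

To see that $S$ is projective, let $h$ be an ample class on $X$, so that $(h,h)>0$. Then
$$\langle h,h\rangle\langle\sigma,\sigma\rangle-\langle h,\sigma\rangle^2=2(h,h)+3\ell(h)^2>0 .$$
Thus $h$ and $\sigma$ span a positive definite lattice of rank two. It contains a nonzero vector orthogonal to $e$. This vector has the form $(0,\eta,t)$ with $\eta\in\mathrm{NS}(S)$ and $\eta^2>0$, so $S$ is projective.

Put $v=2w$. By (F2), there is a $v$-generic polarization $\theta$, and $\widetilde M=\widetilde M_v(S,\theta)$ is of OG10 type. The lattice $w^\perp=\sigma^\perp$ has determinant $2$. It lies with corank one in both $H^2(\widetilde M,\mathbb Z)$ and $H^2(X,\mathbb Z)$, which have determinant $-3$ for their Beauville–Bogomolov–Fujiki forms. Lemma 2 gives an isometry between them that is the identity on $w^\perp$, and therefore matches the periods. By (F3), the projective manifolds $X$ and $\widetilde M$ are birational. ∎

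**Example.** In O'Grady's original case, $w=(1,0,-1)$. Formula (c) leaves the form on $H^2(S,\mathbb Z)$ unchanged. On the complementary basis $w,\ (0,0,1)$ it gives
$$\begin{pmatrix}-6&3\\3&-2\end{pmatrix},$$
which is the matrix computed by Rapagnetta [Rap].

## 5. The twisted case

The same argument gives the twisted version of the criterion [FGG, §4]. For $B\in H^2(S,\mathbb Q)$ with Brauer class $\alpha$, let $\widetilde H(S,B,\mathbb Z)$ be the Mukai lattice with period $(0,\omega_S,B\cdot\omega_S)$, as in [HS]. We need the twisted form of (F2).

**(F2′)** Statement (F2) holds for the resolved moduli spaces $\widetilde M_v(S,\alpha,\theta)$ of $\alpha$-twisted sheaves, with $w\in\widetilde H(S,B,\mathbb Z)$.

As in [FGG], we take this from Meachan and Zhang, who treat twisted sheaves in the course of proving their Theorem 2.7 [MZ, §2.1 and §3]. See also [Yos] for the moduli spaces and generic polarizations. Theorem 1 does not depend on (F2′).

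**Theorem 3.** *The manifold $X$ is birational to some $\widetilde M_{2w}(S,\alpha,\theta)$, with $w^2=2$ and $\theta$ generic, if and only if $X$ is projective and has a special class $\sigma$ such that $\Lambda^{1,1}\cong(\mathrm{NS}(X),\langle\ ,\ \rangle_\sigma)$ contains a sublattice $U(n)$ for some $n\ge1$.*

The definition in [FGG] asks for $U(n)$ "as a direct summand". Their proof produces only a sublattice, and we read the condition in that sense. The construction of the twisted surface below follows Huybrechts [Huy17] and [FGG].

*Proof.* Suppose $X$ is birational to such a space. The proof of (1)⇒(3), with (F2′) in place of (F2), shows that $X$ is projective and that $H_\sigma=\widetilde H(S,B,\mathbb Z)$ for a special $\sigma$. For sufficiently divisible $n$, the classes $(0,0,1)$ and $n(1,B,B^2/2)$ are integral of type $(1,1)$ and span $U(n)$.

Conversely, work in $H_\sigma$ and take isotropic $e_1,e_2\in\mathrm{NS}(X)$ with $\langle e_1,e_2\rangle=-n$. If both are orthogonal to $\sigma$, then $n(e_1+\sigma)+e_2$ is isotropic and has product $2n$ with $\sigma$. So in every case there is a primitive isotropic $e\in\mathrm{NS}(X)$ with $\langle e,\sigma\rangle<0$.

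By unimodularity, choose $u\in H_\sigma$ with $\langle e,u\rangle=-1$. Then $f=u+\frac12\langle u,u\rangle e$ is integral and isotropic, and $\langle e,f\rangle=-1$. Let $K$ be the orthogonal complement of $e$ and $f$. In the coordinates of (d),
$$\sigma=(r,\xi,s)\ \text{ with } r>0,\qquad\omega=(0,\omega_0,c).$$
Here $\omega_0$ is a period for $K$, so (F4) gives a K3 surface $S$ with $H^2(S,\mathbb Z)=K$ and period $\omega_0$. The relation $\langle\sigma,\omega\rangle=0$ reads $c=B\cdot\omega_0$ with $B=\xi/r$. Hence $H_\sigma=\widetilde H(S,B,\mathbb Z)$, and $w=\sigma$ has positive rank. The last two paragraphs of the proof of (3)⇒(1) now apply, with (F2′) in place of (F2). ∎

## References

[Add] N. Addington, *On two rationality conjectures for cubic fourfolds*, Math. Res. Lett. 23 (2016), 1–13.

[FGG] C. Felisetti, F. Giovenzana, A. Grossi, *O'Grady tenfolds as moduli spaces of sheaves*, Forum Math. Sigma 12 (2024), e60; arXiv:2303.07017.

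[Gro] A. Grossi, *Induced birational transformations on O'Grady's sixfolds*, J. London Math. Soc. 105 (2022).

[HS] D. Huybrechts, P. Stellari, *Equivalences of twisted K3 surfaces*, Math. Ann. 332 (2005), 901–936.

[Huy16] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[Huy17] D. Huybrechts, *The K3 category of a cubic fourfold*, Compos. Math. 153 (2017), 586–620.

[MW] G. Mongardi, M. Wandel, *Induced automorphisms on irreducible symplectic manifolds*, J. London Math. Soc. 92 (2015), 123–143.

[MZ] C. Meachan, Z. Zhang, *Birational geometry of singular moduli spaces of O'Grady type*, Adv. Math. 296 (2016), 210–267; arXiv:1404.6783.

[Nik] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980), 103–167.

[Ono] C. Onorati, *On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces*, J. Algebraic Geom. 31 (2022), 425–465; arXiv:2002.04129.

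[PR13] A. Perego, A. Rapagnetta, *Deformation of the O'Grady moduli spaces*, J. Reine Angew. Math. 678 (2013), 1–34; arXiv:1008.0190.

[PR14] A. Perego, A. Rapagnetta, *Factoriality properties of moduli spaces of sheaves on abelian and K3 surfaces*, Int. Math. Res. Not. (2014), no. 3, 643–680; arXiv:1103.3957.

[PRO] B. Piroddi, Á. D. Ríos Ortiz, *On the transcendental lattices of Hyperkähler manifolds*, arXiv:2308.12869.

[Rap] A. Rapagnetta, *On the Beauville form of the known irreducible symplectic varieties*, Math. Ann. 340 (2008), 77–95.

[Yos] K. Yoshioka, *Moduli spaces of twisted sheaves on a projective variety*, Adv. Stud. Pure Math. 45 (2006), 1–30.
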